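\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\Po}{Po}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Forbidden subgraphs and lower tails in scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the logarithmic asymptotics of the probability that a scale-free inhomogeneous random graph contains no copy of a given graph $H$. If the weights have a regularly varying tail of index $-\alpha$ with $1<\alpha<2$, and $H$ contains a cycle, this probability is $\exp(-(c_H+o(1))N_n)$. Here $N_n$ is regularly varying with index $m(2-\alpha)/(2m-\alpha)$, and $m$ is the fractional arboricity of $H$. The constant $c_H$ exists for every such $H$, and we compute it for cliques and cycles. For every $H$ we also identify, to first order, the quantiles of the number of copies at all levels $e^{-s}$ with $1\ll s\ll N_n$. These deviations are caused by a shortage of hubs alone, whereas at speed $N_n$ both hubs and edges contribute. The proofs combine a lower envelope for the empirical weight distribution with an encoding of the densest small subgraphs by a sparse marked graph.
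\end{abstract}

\section{Introduction and main results}

Random graphs with power-law degrees are a standard null model for complex networks. When the degrees have infinite variance, their hubs form a dense core. As a result, every fixed graph typically appears polynomially many times, although the average degree is bounded \cite{JvLS,SvdHvL}. This paper studies the probability that this fails. How unlikely is it that a scale-free random graph has no triangle, or more generally few or no copies of a graph $H$?

For the Erd\H os--R\'enyi graph, this question is classical. Janson, \L uczak and Ruci\'nski \cite{JLR} found the order of the logarithm of the probability of being $H$-free, for every $H$. Leading constants for lower tails were obtained in the Poisson regime by Janson and Warnke \cite{JW}, and in the mean-field regime by Kozma and Samotij \cite{KS}. For strictly $2$-balanced $H$, the regime in between was treated in part by Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS}, and in full by Kwan and Pham \cite{KP}.

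For scale-free graphs, work on large deviations of subgraph counts has concentrated on the upper tail. Stegehuis and Zwart studied edges \cite{SZedges} and triangles \cite{SZ}, and Michielan, Stegehuis and Zwart \cite{MSZ} studied cliques and a class of more general subgraphs. We know of no lower tail asymptotics in this model for any graph with a cycle, even at the level of the exponent. The Erd\H os--R\'enyi results do not provide them, since the vertex weights are random and live on many scales.

We show that the logarithm of the probability of being $H$-free, suitably normalized, converges for every $H$ with a cycle. No balancedness condition is needed. The speed is governed by the fractional arboricity of $H$. We also describe the lower tail at every smaller speed.

\paragraph{Notation.} We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\ll b_n$ if $a_n/b_n\to 0$. A graph $T$ has $v_T$ vertices, $e_T$ edges and $\aut(T)$ automorphisms. Copies need not be induced. Positive constants $c,C$ may change from line to line, and $o_\eta(1)$ is a quantity that vanishes as $\eta\downarrow0$, uniformly over large graphs. For $x\in[0,1]$ we put
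\[
\psi(x)=x\log x-x+1 .
\]

\subsection{Model description}

Let $W_1,\dots,W_n$ be i.i.d.\ non-negative weights with mean $\mu$, whose tail $\bar F(x)=\PP(W_1>x)$ is regularly varying with index $-\alpha$, $\alpha\in(1,2)$. Given the weights, the graph $G_n$ contains each edge $ij$ independently with probability
\begin{equation}
p_{ij}=\varphi\Big(\frac{W_iW_j}{\mu n}\Big).
\end{equation}
Here $\varphi:[0,\infty)\to[0,1]$ is concave and non-decreasing, with $\varphi(x)\sim x$ as $x\downarrow0$. The choice $\varphi(x)=\min(x,1)$ gives the Chung--Lu model \cite{CL}, normalized as in \cite{SZ}. Other common choices are $1-e^{-x}$ and $x/(1+x)$. We will use that $\varphi(1)\min(x,1)\le\varphi(x)\le x$ and that $\varphi(\lambda x)\le\lambda\varphi(x)$ for $\lambda\ge1$.

We write $W_i=w(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$ and $w(u)=\inf\{x\geq 0:\bar F(x)\le u\}$. The function $w$ is non-increasing, and regularly varying at $0$ with index $-1/\alpha$. The $s$-th largest weight is about $w(s/n)$, and two vertices of this weight are adjacent with probability $\varphi(z_n(s))$, where
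\begin{equation}
z_n(s)=\frac{w(s/n)^2}{\mu n}.
\end{equation}

Fix a graph $H$ with $v\ge2$ vertices, none of them isolated, and let $X_H$ be the number of its copies in $G_n$. The \emph{fractional arboricity} of $H$ is
\begin{equation}
m=\max_{J\subseteq H,\ v_J\ge2}\frac{e_J}{v_J-1}.
\end{equation}
It exceeds $1$ exactly when $H$ contains a cycle. We call $H$ \emph{strictly $1$-balanced} if only $J=H$ attains the maximum. For any non-empty graph $T$, put $\df(T)=v_T-1-e_T/m$. We call $T$ \emph{sparse} if all its non-empty subgraphs have $\df\ge0$, and \emph{tight} if in addition $\df(T)=0$. Thus $H$ is sparse, and a single vertex is tight. The following lemma introduces our speed. We prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:N}
If $m>1$, there is an asymptotically unique sequence $N_n\ll n$ with $N_nz_n(N_n)^m\to1$. It is regularly varying with index $m(2-\alpha)/(2m-\alpha)$. If $\bar F(x)\sim C_0x^{-\alpha}$, then
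\begin{equation}
N_n\sim\big(C_0^2\mu^{-\alpha}n^{2-\alpha}\big)^{m/(2m-\alpha)}.
\end{equation}
If $m=1$, put $N_n=n$. In both cases, $s_nz_n(s_n)^m\to\infty$ whenever $s_n\ll N_n$.
\end{lemma}

\subsection{Main results and discussion}

\paragraph{No copies at all.} Our first theorem answers the question above.

\begin{theorem}\label{thm:free}
For every graph $H$ that contains a cycle, the limit
\begin{equation}
c_H=-\lim_{n\to\infty}\frac{\log\PP(X_H=0)}{N_n}
\end{equation}
exists and lies in $(0,\infty)$. Moreover, $c_H=\min_Jc_J$, where $J$ ranges over the maximal tight subgraphs of $H$ with at least two vertices.
\end{theorem}

The speed has a simple explanation. Forbidding weights above $w(s/n)$ costs $s$ in the exponent. A tight subgraph $J$ then has about $s^{v_J}z_n(s)^{e_J}$ expected copies, and excluding them costs about that much. The two costs balance at $s=N_n$. The index of $N_n$ is $k(2-\alpha)/(2k-2\alpha)$ for the clique $K_k$, and $k(2-\alpha)/(2k-\alpha(k-1))$ for the cycle $C_k$.

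The $N_n$ largest hubs have edge probabilities of order $N_n^{-1/m}$, which is the threshold for covering a positive fraction of them by disjoint copies of $H$ \cite{Ruc}. At this threshold, tight subgraphs may be nested in one another, and the number of copies need not behave like a Poisson variable. This is the main difficulty in proving that the limit exists. We encode the union of all small tight subgraphs by a marked graph with edge probabilities of order $1/N_n$. To this graph we apply the large deviation theory of Bordenave and Caputo \cite{BC}, in its marked version \cite{DA,BOPR}.

\paragraph{Speeds below $N_n$: missing hubs.} A \emph{profile} is a measurable function $h:(0,1)\to[0,1]$. It describes a graph in which only a fraction $h(u)$ of the vertices of weight $w(u)$ is present. Its cost and the associated subgraph count are
\begin{equation}
I_n(h)=n\int_0^1\psi(h(u))\,du,\qquad
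\Lambda_n(h)=\frac{n^v}{\aut(H)}\int_{(0,1)^v}\prod_{ab\in E(H)}\varphi\Big(\frac{w(u_a)w(u_b)}{\mu n}\Big)\prod_{a\in V(H)}h(u_a)\,du.
\end{equation}
Define
\begin{equation}
T_n(s)=\inf\{\Lambda_n(h):I_n(h)\le s\},\qquad q_n(s)=\min\{t\ge0:\PP(X_H\le t)\ge e^{-s}\}.
\end{equation}

\begin{theorem}\label{thm:quant}
For every $H$ and every sequence $1\ll s_n\ll N_n$, we have $q_n(s_n)\sim T_n(s_n)$.
\end{theorem}

This is a mean-field principle in the spirit of \cite{KS}, in which the weights are tilted and the edges behave typically. We state it for quantiles because, for many $H$, the mean of $X_H$ is far above its typical value. The restriction $s_n\ll N_n$ cannot be dropped, since $q_n(\sigma N_n)=0$ for $\sigma>c_H$ and large $n$.

The variational problem has a scaling limit. Let $\varphi_z(x)=\varphi(zx)/z$ for $z>0$, and $\varphi_0(x)=x$. For measurable $g:(0,\infty)\to[0,1]$ and $\sigma>0$, set
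\begin{align}
\Phi_z(g)&=\frac1{\aut(H)}\int_{(0,\infty)^v}\prod_{ab\in E(H)}\varphi_z\big((y_ay_b)^{-1/\alpha}\big)\prod_{a\in V(H)}g(y_a)\,dy,\\
R_z(\sigma)&=\inf\Big\{\Phi_z(g):\int_0^\infty\psi(g(y))\,dy\le\sigma\Big\}.
\end{align}
Write $a_H=R_0(1)$ and $\gamma=2e_H/\alpha-v$. The next lemma is also proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:T}
Let $H$ have minimum degree at least $2$, and let $z\in[0,\infty)$. Then $R_z$ is a continuous decreasing bijection from $(0,\infty)$ to $(0,\Phi_z(1))$, where $\Phi_z(1)$ may be infinite. If $1\ll s_n\ll n$ and $z_n(s_n)\to z$, then for every $\sigma>0$,
\begin{equation}
T_n(\sigma s_n)\sim R_z(\sigma)\,s_n^v\,z_n(s_n)^{e_H}.
\end{equation}
Furthermore, $R_0(\sigma)=a_H\sigma^{-\gamma}$. If $H$ is $d$-regular, then
\begin{equation}\label{eq:aH}
a_H=\frac1{\aut(H)}\Big(\frac{\alpha}{d-\alpha}\,\Gamma(2-\alpha/d)^{d/\alpha}\Big)^v.
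\end{equation}
\end{lemma}

Applying Theorem~\ref{thm:quant} to $\sigma s_n$, with $\sigma$ on either side of $R_z^{-1}(\tau)$, gives the following.

\begin{corollary}\label{cor}
In the setting of Lemma~\ref{lem:T}, suppose that $s_n\ll N_n$. Then for $0<\tau<\Phi_z(1)$,
\begin{equation}
\lim_{n\to\infty}\frac1{s_n}\log\PP\big(X_H\le\tau s_n^vz_n(s_n)^{e_H}\big)=-R_z^{-1}(\tau).
\end{equation}
\end{corollary}

For example, take $s_n=n\bar F(\sqrt{\mu n})$, so that $z=1$. In the Chung--Lu model with continuous weights, $\EE X_{K_3}\sim\Phi_1(1)s_n^3$ by \cite[Lemma 1.1]{SZ}. Hence, for $a\in(0,1)$,
\begin{equation}
\log\PP\big(X_{K_3}\le(1-a)\EE X_{K_3}\big)\sim-R_1^{-1}\big((1-a)\Phi_1(1)\big)\,n\bar F(\sqrt{\mu n}).
\end{equation}
This speed has index $1-\alpha/2$ for all $\alpha\in(1,2)$. In contrast, the upper tail is polynomial for $\alpha>4/3$ \cite{SZ}.

\paragraph{The boundary speed $N_n$: missing hubs and missing edges.} For strictly $1$-balanced graphs we can follow the lower tail all the way down to zero. Let $\Po(y,\tau)=y\psi(\tau/y)$ if $y>\tau$, and $\Po(y,\tau)=0$ otherwise.

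\begin{theorem}\label{thm:window}
Let $H$ be strictly $1$-balanced and contain a cycle. For every $\tau\ge0$,
\begin{equation}\label{eq:window}
\lim_{n\to\infty}\frac{\log\PP(X_H\le\tau N_n)}{N_n}=-\inf_{\sigma>0}\big\{\sigma+\Po(a_H\sigma^{-\gamma},\tau)\big\}.
\end{equation}
In particular, $c_H=(1+1/\gamma)(\gamma a_H)^{1/(1+\gamma)}$.
\end{theorem}

The rate is an entropy cost plus a Poisson cost, as in the critical Erd\H os--R\'enyi regime \cite{KP}. Here, however, the entropy is paid by the vertices. Together with \eqref{eq:aH}, the theorem gives $c_H$ in closed form for all cliques and cycles. For instance, if $\bar F(x)\sim C_0x^{-\alpha}$, then
\begin{equation}
\log\PP(G_n\text{ is triangle-free})\sim-\frac{6-2\alpha}{6-3\alpha}\Big(\frac{\alpha^2\,\Gamma(2-\alpha/2)^{6/\alpha}}{2(2-\alpha)^2}\Big)^{\frac{\alpha}{6-2\alpha}}\Big(\frac{C_0^2\,n^{2-\alpha}}{\mu^{\alpha}}\Big)^{\frac3{6-2\alpha}}.
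\end{equation}
For $d$-regular $H$, the optimal profile retains a vertex of weight $x$ with probability about $\exp(-c(x/w(N_n/n))^d)$. For triangles, this is a Gaussian cutoff of the power law.

When a maximal tight subgraph of $H$ is not strictly $1$-balanced, our proof gives $c_H$ as a limit of finite-dimensional variational problems, which we do not solve. At speed $N_n$, we treat positive thresholds only for strictly $1$-balanced $H$.

\subsection{Organization of the paper}

Section~\ref{sec:hubs} constructs the lower envelope and proves Theorem~\ref{thm:quant}. Section~\ref{sec:window} proves Theorem~\ref{thm:window}. In Section~\ref{sec:finite} we prove that the limit exists for graphs with finitely many weights, and in Section~\ref{sec:complete} we deduce Theorem~\ref{thm:free}. The proofs of the two lemmas above are in Appendix~\ref{app}.

\section{Lower tails caused by missing hubs}\label{sec:hubs}

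Throughout this section, $s=s_n$ satisfies $1\ll s\ll n$. We prove Theorem~\ref{thm:quant} in three steps.
\begin{enumerate}
\item We show that $T_n(s)$ changes little when $s$ is multiplied by a factor close to $1$.
\item We bound the empirical weight distribution from below by a random profile whose cost has an exponential tail, and we control the edges given the weights.
\item We show that any profile can be realized at its cost.
\end{enumerate}

\subsection{Preliminaries}

We use Harris' inequality \cite{Harris}: two bounded non-decreasing functions of independent real random variables are non-negatively correlated. We also need the following known bounds.

\begin{lemma}\label{lem:janson}
Consider a graph with independent edges and a finite indexed family of non-empty edge sets. Let $X$ count the sets that are present, let $\nu=\EE X$, and let $\Pi$ be the largest probability that a given set is present. Let $\Delta$ be the expected number of ordered pairs of distinct indices whose sets intersect and are both present. Let $x\in[0,1]$.
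\begin{enumerate}[(a)]
\item \textup{(Janson \cite{Janson})} $\PP(X\le x\nu)\le\exp(-\psi(x)\nu^2/(\nu+\Delta))$.
\item \textup{(Harris \cite{Harris})} $\PP(X=0)\ge\exp(-\nu/(1-\Pi))$. This holds for any family of increasing events.
\item \textup{(Janson and Warnke \cite[Theorem 1]{JW})} If $\Pi\to0$, $\Delta/\nu\to0$ and $(1-x)^2\nu\to\infty$, then $\PP(X\le x\nu)\ge\exp(-(1+o(1))\psi(x)\nu)$.
\end{enumerate}
\end{lemma}

Fix $\alpha'\in(\alpha,2)$. Let $r_n(y)=w(ys/n)/w(s/n)$ for $y<n/s$, and $r_n(y)=0$ otherwise. The uniform convergence theorem, Potter's bounds \cite{BGT} and the monotonicity of $w$ give, for every $\delta>0$,
\begin{equation}\label{eq:potter}
r_n(y)\to y^{-1/\alpha}\ \text{ locally uniformly on }(0,\infty),\qquad r_n(y)\le C_\delta\, y^{-1/\alpha'}\ \text{ for }y\ge\delta.
\end{equation}
Consequently, for fixed $d\ge2$,
\begin{equation}\label{eq:moment}
n\int_{\delta s/n}^1w(u)^d\,du=O\big(s\,w(s/n)^d\big).
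\end{equation}
Since $\psi(x)\ge(1-x)^2/2$, every profile with $I_n(h)\le s$ satisfies
\begin{equation}\label{eq:mass}
\int_0^1(1-h(u))\,du\le\sqrt{2s/n}=o(1).
\end{equation}
In particular, $T_n(s)>0$ for large $n$.

\begin{lemma}\label{lem:cont}
For fixed $\lambda>1$, we have $T_n(s)\le T_n(s/\lambda)\le(\lambda^{2e_H}+o(1))T_n(s)$.
\end{lemma}

\begin{proof}
The first inequality is clear. Since $\alpha>1$, there is $u_0\in(0,1)$ with $w(u/\lambda)\le\lambda w(u)$ for $u\le u_0$. Given $h$ with $I_n(h)\le s$, let $h'(u)=h(\lambda u)$ for $u\le u_0/\lambda$, and $h'(u)=1$ otherwise. Then $I_n(h')\le s/\lambda$.

Let $\chi(u)=\lambda u$ for $u\le u_0/\lambda$, and $\chi(u)=u$ otherwise. Then $w(u)\le\lambda w(\chi(u))$. Hence $\Lambda_n(h')$ is at most $\lambda^{2e_H}$ times the expression for $\Lambda_n$ in which $h(u)\,du$ is replaced by the image $\xi$ of $h'(u)\,du$ under $\chi$. Now
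\[
\xi((0,u])=\frac1\lambda\int_0^{\min(u,u_0)}h+(u-u_0/\lambda)_+.
\]
This is at most $\int_0^uh$ for $u\le u_0/\lambda$. For $u>u_0/\lambda$ it is at most $u$, which is $(1+o(1))\int_0^uh$ by \eqref{eq:mass}, uniformly in $u$ and $h$. The product of edge probabilities in $\Lambda_n$ is non-increasing in each coordinate. We may therefore compare the two measures one coordinate at a time, and we obtain $\Lambda_n(h')\le(\lambda^{2e_H}+o(1))\Lambda_n(h)$.
\end{proof}

\subsection{A lower envelope for the empirical weight distribution}

Stegehuis and Zwart \cite{SZ} control a monotone functional of the weights by replacing their empirical tail with an upper envelope, obtained from Wellner's ratio inequalities \cite{Wellner}. We use the same kind of comparison from below. Our envelope is random, so that it retains the exact exponential cost of a shortage of hubs.

\begin{proposition}\label{prop:env}
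Fix $\theta\in(0,1)$ and $L>0$, and put $p=\varphi(z_n(s))$. For large $n$ there are a profile $\hat h$, determined by $U=(U_i)_{i\le n}$, and a subgraph $\hat G\subseteq G_n$, with independent edges given $U$, such that the following holds. Let $\hat\nu,\hat\Delta$ be the quantities of Lemma~\ref{lem:janson} for the copies of $H$ in $\hat G$, given $U$.
\begin{enumerate}[(i)]
\item $\PP(I_n(\hat h)\ge t)\le\exp(-\theta t+(1-\theta)s)$ for all $t\ge0$.
\item $\hat\nu\ge\theta\Lambda_n(\hat h)$.
\item If $I_n(\hat h)\le Ls$, then
\[
\hat\nu\ge c\,s^vp^{e_H},\qquad\hat\Delta\le C\hat\nu^2\sum_{J\subseteq H,\ 1\le e_J<e_H}s^{-v_J}p^{-e_J}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be small and $\rho=1+\varepsilon$. Put $B_j=(\rho^{-j-1},\rho^{-j}]$ and $b_j=n|B_j|$. Let $Z_j$ count the $U_i$ in $B_j$, and let $j_*$ be the least integer with $\rho^{-j_*}\le\varepsilon s/n$. For $1\le j\le j_*$ we have $b_j\ge cs$, and we define
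\[
\zeta_j=\begin{cases}1&\text{if }Z_j\ge(1-\varepsilon)b_j,\\ Z_j/b_j&\text{if }\varepsilon b_j\le Z_j<(1-\varepsilon)b_j,\\0&\text{if }Z_j<\varepsilon b_j.\end{cases}
\]
Let $\hat h=\zeta_j$ on the shifted interval $B_{j-1}$, and $\hat h=0$ on $(0,\rho^{-j_*}]$. To form $\hat G$, keep the classes $\{i:U_i\in B_j\}$ with $1\le j\le j_*$ and $\zeta_j>0$, and lower the weights in class $j$ to $w_j=w(\rho^{-j})$. Thinning the edges of $G_n$ accordingly gives $\hat G\subseteq G_n$.

\emph{Proof of (i).} Let $Y_j=b_j\psi(Z_j/b_j)$ if $Z_j<(1-\varepsilon)b_j$, and $Y_j=0$ otherwise. Since $b_{j-1}=\rho b_j$,
\[
I_n(\hat h)\le\varepsilon s+\frac\rho{\psi(\varepsilon)}\sum_{j=1}^{j_*}Y_j.
\]
Chernoff's bound gives $\PP(Y_j>y)\le e^{-y}$. Moreover, $Y_j$ is either $0$ or larger than $y_j=b_j\psi(1-\varepsilon)$. Integrating the tail yields $\EE e^{(1-\varepsilon)Y_j}\le1+e^{-\varepsilon y_j}/\varepsilon$.

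Each $Y_j$ is a non-increasing function of $Z_j$, and multinomial counts are negatively associated \cite{JP}. Thus the expectation of $\prod_je^{(1-\varepsilon)Y_j}$ is at most the product of the expectations. That product is $1+o(1)$, because the $y_j$ form a geometric sequence whose smallest term tends to infinity. Hence
\[
\EE\exp\Big(\frac{(1-\varepsilon)\psi(\varepsilon)}{\rho}I_n(\hat h)\Big)\le2e^{\varepsilon s},
\]
and (i) follows from Markov's inequality when $\varepsilon$ is small.

\emph{Proof of (ii).} All kept classes have at least $cs$ vertices. So, with the sum running over kept classes and with a uniform error term,
\begin{equation}\label{eq:nuhat}
\hat\nu=\frac{1+o(1)}{\aut(H)}\sum_{(j_a)_{a\in V(H)}}\prod_aZ_{j_a}\prod_{ab\in E(H)}\varphi\Big(\frac{w_{j_a}w_{j_b}}{\mu n}\Big).
\end{equation}
We have $Z_j\ge(1-\varepsilon)\zeta_jb_{j-1}/\rho$, and $w\le w_j$ on $B_{j-1}$. Therefore $\hat\nu\ge(1-o(1))((1-\varepsilon)/\rho)^v\Lambda_n(\hat h)$.

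\emph{Proof of (iii).} If $I_n(\hat h)\le Ls$, then $\hat h$ does not vanish identically on $(0,2Ls/n]$. The heaviest kept class $j_0$ thus has $w_{j_0}\ge w(2Ls/n)\ge c\,w(s/n)$. Its internal edge probability is at least $cp$, which gives the bound on $\hat\nu$.

Let $J\subseteq H$. Give the vertices of $J$ weight $w_{j_0}$, map the other vertices of $H$ to arbitrary kept vertices, and multiply the edge probabilities over $E(H)\setminus E(J)$. Let $D_J$ be the sum of these products over all such maps. Restricting \eqref{eq:nuhat} to $j_a=j_0$ for $a\in V(J)$ shows that $\hat\nu\ge cs^{v_J}p^{e_J}D_J$.

Now suppose a given copy of $H$ is present. Since no kept weight exceeds $w_{j_0}$, the expected number of copies whose intersection with it corresponds to $J$ is at most $v^vD_J$. Hence $\hat\Delta\le C\hat\nu\sum_{1\le e_J<e_H}D_J$, and (iii) follows.
\end{proof}

\subsection{Realizing a profile}

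For a profile $h$ with $\bar h=\int_0^1h>0$, let $\QQ_h$ be the law of the model in which the $U_i$ have density $h/\bar h$.

\begin{lemma}\label{lem:tilt}
Let $I_n(h)\le s$. Then $\EE_{\QQ_h}X_H\le(1+o(1))\Lambda_n(h)$. If $E_n$ are events with $\liminf\QQ_h(E_n)>0$, then $\PP(E_n)\ge e^{-(1+o(1))s}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, $\bar h\to1$, which gives the first claim. Under $\QQ_h$, the log-likelihood ratio $\ell=\sum_i\log(h(U_i)/\bar h)$ has mean $(I_n(h)-n\psi(\bar h))/\bar h\le s/\bar h$. Its variance is at most $2s/\bar h$, because $x\log^2x\le2\psi(x)$ on $[0,1]$. So $\ell\le s/\bar h+s^{2/3}$ with $\QQ_h$-probability tending to $1$. The second claim follows from $\PP(E_n)\ge\EE_{\QQ_h}[e^{-\ell};E_n]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}

Fix $\lambda>1$. Choose $h$ with $I_n(h)\le s/\lambda$ and $\Lambda_n(h)\le\lambda T_n(s/\lambda)$. By Markov's inequality, the event $\{X_H\le\lambda^2T_n(s/\lambda)\}$ has $\QQ_h$-probability bounded away from $0$. By Lemma~\ref{lem:tilt}, its $\PP$-probability exceeds $e^{-s}$ for large $n$. Thus $q_n(s)\le\lambda^2T_n(s/\lambda)$.

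For the other direction, apply Proposition~\ref{prop:env} with $L=\lambda$ and $\theta>2/(1+\lambda)$. By (i), $\PP(I_n(\hat h)>\lambda s)=o(e^{-s})$. On the complementary event, (ii) gives $\hat\nu\ge\theta T_n(\lambda s)$. Lemma~\ref{lem:N} implies $sp^m\to\infty$. Since $e_J\le m(v_J-1)$ for $J\subseteq H$, part (iii) gives
\[
\frac{\hat\nu^2}{\hat\nu+\hat\Delta}\ge c\min_{J\subseteq H,\ e_J\ge1}s^{v_J}p^{e_J}\ge cs\min_{2\le k\le v}(sp^m)^{k-1}\gg s.
\]
By Lemma~\ref{lem:janson}(a) with $x=\theta$, we conclude that $\PP(X_H\le\theta^2T_n(\lambda s))=o(e^{-s})$. Thus $q_n(s)>\theta^2T_n(\lambda s)$ for large $n$. Apply Lemma~\ref{lem:cont} to both bounds and let $\lambda\downarrow1$, which forces $\theta\uparrow1$. \qed

\section{The boundary speed for strictly 1-balanced graphs}\label{sec:window}

From now on $m>1$ and $N=N_n$. Deleting a vertex of degree $d$ from a tight graph with at least two vertices leaves a graph with $\df=d/m-1\ge0$. Such tight graphs therefore have minimum degree at least $2$.

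\begin{proof}[Proof of Theorem \ref{thm:window}]
Write $I^*$ for the infimum in \eqref{eq:window}. We have $z_n(N)\sim N^{-1/m}$ and $e_H=m(v-1)$. Lemma~\ref{lem:T} therefore gives
\begin{equation}\label{eq:TN}
T_n(\sigma N)\sim a_H\sigma^{-\gamma}N.
\end{equation}
Since $H$ is strictly $1$-balanced,
\begin{equation}\label{eq:strict}
v_J-e_J/m>1\quad\text{for all }J\subseteq H\text{ with }1\le e_J<e_H.
\end{equation}

\emph{Upper bound.} Apply Proposition~\ref{prop:env} with $s=N$, and divide $[0,L]$ into intervals $[\sigma-\eta,\sigma]$. By (i), $I_n(\hat h)/N$ lies in a given interval with probability at most $\exp(-(\theta(\sigma-\eta)-1+\theta)N)$. On that event, (ii) and \eqref{eq:TN} give $\hat\nu\ge yN$ with $y=\theta^2a_H\sigma^{-\gamma}$. Also, (iii) and \eqref{eq:strict} give $\hat\Delta=o(\hat\nu^2/N)$. Hence $\hat\nu^2/(\hat\nu+\hat\Delta)\ge(y-o(1))N$, and by Lemma~\ref{lem:janson}(a),
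\[
\PP(X_H\le\tau N\mid U)\le\exp\big(-(\Po(y,\tau)-o(1))N\big).
\]
Substituting $\sigma'=\sigma\theta^{-2/\gamma}$ shows that $\theta\sigma+\Po(y,\tau)\ge\theta^{1+2/\gamma}I^*$. The event $I_n(\hat h)>LN$ has probability at most $e^{-(\theta L-1)N}$. Sum over the intervals, take $L$ large, and let $\eta\downarrow0$ and $\theta\uparrow1$.

\emph{Lower bound.} Fix $\sigma,\eta>0$. Take a profile of cost at most $\sigma N$ with $\Lambda_n\le(1+\eta)T_n(\sigma N)$, and set it to zero on $(0,\eta N/n]$. The resulting profile $h$ has cost at most $(\sigma+\eta)N$. Let $\nu,\Delta,\Pi$ be the quantities of Lemma~\ref{lem:janson} for $X_H$, given $U$.

Under $\QQ_h$, all edge probabilities are $O(N^{-1/m})$, so $\Pi\to0$. The union of two copies of $H$ that intersect in $J$ has minimum degree at least $2$. By \eqref{eq:moment}, the expected number of such unions under $\QQ_h$ is
\[
O\big(N^{2v-v_J}z_n(N)^{2e_H-e_J}\big)=O\big(N^{2-v_J+e_J/m}\big).
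\]
Thus $\EE_{\QQ_h}\Delta=o(N)$ by \eqref{eq:strict}. Put $y=(1+2\eta)a_H\sigma^{-\gamma}$. By Markov's inequality, there are $\delta_n\to0$ such that the event
\[
E_n=\{\nu\le yN,\ \Delta\le\delta_nN,\ \Pi\le\delta_n\}
\]
has $\QQ_h$-probability bounded away from $0$. By Lemma~\ref{lem:tilt}, $\PP(E_n)\ge e^{-(\sigma+\eta+o(1))N}$.

On $E_n$ we claim that $\PP(X_H\le\tau N\mid U)\ge e^{-(\Po(y,\tau)+o(1))N}$. For $\tau=0$ this is Lemma~\ref{lem:janson}(b). For $\tau>0$ and $\nu\le\tau N/2$ it is Markov's inequality. Otherwise it follows from Lemma~\ref{lem:janson}(c) with $x=\min(\tau N/\nu,1-N^{-1/4})$, because $\Po(\cdot,\tau)$ is non-decreasing. Let $\eta\downarrow0$ and optimize over $\sigma$.
\end{proof}

\section{Graphs with finitely many weights}\label{sec:finite}

In this section $J$ is a tight graph with at least two vertices, and $v$ denotes $v_J$. Let $x_1,\dots,x_M$ be i.i.d.\ weights from a fixed law on finitely many non-negative values, with $\PP(x_i=0)=1/2$. Given the weights, the graph $\cG_M$ contains each edge $ij$ independently with probability $M^{-1/m}x_ix_j$.

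\begin{proposition}\label{prop:finite}
The limit of $M^{-1}\log\PP(\cG_M\text{ is $J$-free})$ as $M\to\infty$ exists.
\end{proposition}

The proof has four steps.
\begin{enumerate}
\item We reduce to a subgraph of bounded degree, the skeleton.
\item We compute the probability of a given skeleton.
\item We encode a skeleton $g$ by a marked graph with $e_g/m$ edges.
\item We apply a large deviation principle to the codes.
\end{enumerate}
We will use the following fact repeatedly.
\begin{equation}\label{eq:tight}
\parbox{0.85\linewidth}{In a sparse graph, tight subgraphs are connected and induced. If two of them share a vertex, then their union and intersection are tight.}
\end{equation}
Indeed, a disjoint union of two sparse graphs has $\df\ge1$, and adding an edge to a tight graph makes $\df$ negative. The last assertion follows from $\df(T\cup T')+\df(T\cap T')=\df(T)+\df(T')$.

\subsection{The skeleton}

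Give the vertices independent uniform colours from $\{1,\dots,L\}$. All graphs in this section carry weights and colours. To \emph{erase} a vertex is to set its weight to $0$ and delete its edges. Erasing a fixed set $S$ from $\cG_M$ has the same effect as conditioning on $x_i=0$ for all $i\in S$. So for every property $\mathcal P$,
\begin{equation}\label{eq:erase}
\PP(\cG_M\text{ has $\mathcal P$ after erasing some set of at most $k$ vertices})\le\PP(\cG_M\text{ has }\mathcal P)\sum_{j\le k}\binom Mj2^j.
\end{equation}

A vertex set $S$ of a graph $G$ is \emph{dense} if $2\le|S|\le v$ and $S$ spans at least $m(|S|-1)$ edges. The \emph{skeleton} $G^\#$ is the spanning subgraph formed by the edges inside dense sets. It is monotone in $G$, it satisfies $(G^\#)^\#=G^\#$, and it contains all copies of $J$ in $G$. Given $D$, we call a graph $g$ \emph{admissible} if $g=g^\#$ and
\begin{enumerate}[(A1)]
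\item all degrees are at most $D$;
\item every subgraph on at most $2v$ vertices is sparse;
\item distinct vertices within distance $2v$ have different colours;
\item $g$ is $J$-free, and its vertices of weight $0$ are isolated.
\end{enumerate}

\begin{lemma}\label{lem:adm}
For every $\eta>0$ there are $D$ and $L$ such that, for large $M$,
\[
\PP(\cG_M^\#\text{ is admissible})\le\PP(\cG_M\text{ is $J$-free})\le e^{o_\eta(1)M}\,\PP(\cG_M^\#\text{ is admissible}).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Let $E$ be the event that erasing at most $\eta M$ vertices leaves a graph whose skeleton satisfies (A1)--(A3).

A given vertex lies in $O(1)$ dense sets in expectation. So the expected number of vertices of degree above $D$ in $\cG_M^\#$ is $O(M/D)$. A graph $T$ has $O(M^{1+\df(T)})$ expected copies. So the expected number of vertices in subgraphs with negative $\df$ and at most $2v$ vertices is $o(M)$. After erasing these two sets of vertices, the expected number of vertices violating (A3) is $O(D^{2v}M/L)$. Taking first $D$ and then $L$ large gives $\PP(E)\ge1/2$.

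Given the colours, both $E$ and $J$-freeness are preserved by deleting edges. The graph is a monotone function of the weights and of independent uniform edge variables, and $J$-freeness does not depend on the colours. Harris' inequality thus gives $\PP(E,\ \cG_M\text{ is $J$-free})\ge\frac12\PP(\cG_M\text{ is $J$-free})$. Now apply \eqref{eq:erase}.
\end{proof}

We fix $D$ and $L$ for the rest of the section.

\subsection{The probability of a skeleton}

For each tight graph $T$ on at most $v$ vertices, with weights from our finite set, count the weight-preserving embeddings of $T$ in $g$ and divide by $M$. Let $t(g)$ be the vector of these numbers.

\begin{lemma}\label{lem:void}
There is a polynomial $V$ such that, uniformly over admissible $g$ on $M$ vertices, and conditionally on the weights and colours being those of $g$,
\[
\PP(\cG_M^\#=g)=M^{-e_g/m}\prod_ix_i^{\deg_g(i)}\exp\big(-MV(t(g))+o(M)\big).
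\]
\end{lemma}

\begin{proof}
A \emph{completion} is a pair $(S,A)$, where $|S|\le v$, where $A$ is a non-empty set of non-edges of $g$ inside $S$, and where $S$ is dense in $g\cup A$. Since $g=g^\#$, we have $\cG_M^\#=g$ if and only if $g\subseteq\cG_M$ and no completion has $A\subseteq\cG_M$. These two events are independent. The first has probability $M^{-e_g/m}\prod_ix_i^{\deg_g(i)}$. We estimate the second.

Let $S_1,\dots,S_k$ be the components of $g[S]$. By (A1), there are $O(M^k)$ completions with $k$ components. By (A2),
\[
|A|\ge m(k-1)+m\sum_i\df(S_i)\ge m(k-1).
\]
Call $(S,A)$ \emph{regular} if $|A|=m(k-1)$ and the $S_i$ have mutual $g$-distances larger than $v$. In that case all $S_i$ are tight. The sum of $\PP(A\subseteq\cG_M)$ over irregular completions is $o(M)$. Indeed, either $|A|>m(k-1)$, or two components are close and there are only $O(M^{k-1})$ choices.

Call a regular completion \emph{primitive} if there is no completion $(S',A')$ with $S'\subsetneq S$ and $A'\subseteq A$. The edge set of any completion contains that of a primitive or an irregular one. A primitive completion has two properties, since a failure of either would produce a smaller completion.
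\begin{enumerate}[(P1)]
\item The union of $j<k$ of the components contains either no edge of $A$, or fewer than $m(j-1)$.
\item No proper tight subgraph of $S_i$ contains all endpoints of $A$ that lie in $S_i$.
\end{enumerate}
By (P1), each $S_i$ contains an endpoint of $A$. Two endpoints lie in the same component exactly when their $g$-distance is at most $v$. By (P2), (A2) and \eqref{eq:tight}, a primitive completion is therefore determined by $A$.

We apply Lemma~\ref{lem:janson} to the primitive sets $A$. Whether a regular completion is primitive depends only on the isomorphism type of $(g[S],A)$. For a given weighted type with $k$ components, the number of regular completions is a constant times the product of the embedding counts of the components, up to an error $O(M^{k-1})$. Each is present with probability a constant times $M^{1-k}$. Thus $\nu=MV(t(g))+O(1)$ for a polynomial $V$.

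To bound $\Delta$, consider distinct primitive completions $(S,A)$ and $(S',A')$ with $B=A\cap A'\ne\emptyset$. By symmetry, assume $B\ne A'$. Suppose that $B$ touches $j$ of the $k'$ components of $g[S']$. Then $|B|<m(j-1)$. For $j<k'$ this is (P1), and for $j=k'$ it follows from $|B|<|A'|$. Given $A$, there are $O(M^{k'-j})$ such completions $(S',A')$. Each has conditional probability $O(M^{1-k'+|B|/m})$ given that $A$ is present. The product of these bounds is $o(1)$, so $\Delta=o(M)$.

Lemma~\ref{lem:janson}(a) now gives the upper bound $e^{-\nu+o(M)}$. Lemma~\ref{lem:janson}(b), applied to the primitive and irregular completions together, gives the matching lower bound.
\end{proof}

\subsection{Encoding a skeleton}

Let $g$ be admissible. For a tight subgraph $T\subseteq g$ on at most $v$ vertices, let $A_T$ be the set of edges of $T$ that lie in no proper tight subgraph of $T$. Call $T$ a \emph{cell} if $A_T\ne\emptyset$. Each edge of $g$ lies in a dense set, which spans a tight graph by (A2). So each edge belongs to $A_T$ for some cell $T$. This cell is unique by (A2) and \eqref{eq:tight}. Thus the sets $A_T$ partition $E(g)$.

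For a cell $T$, the graph $T-A_T$ is the union of the proper tight subgraphs of $T$. Its components are tight by \eqref{eq:tight}. If there are $k$ of them, then
\begin{equation}\label{eq:cell}
|A_T|=m(v_T-1)-m(v_T-k)=m(k-1).
\end{equation}
Since $T$ is connected, we can choose $k-1$ edges of $A_T$ that connect these components. The colours in $T$ are distinct by (A3), so $T$ can be regarded as a graph on a set of colours. We make the choice by a fixed rule that depends only on this graph, and we use this graph as the \emph{mark} of the chosen edges.

The \emph{code} $\cC(g)$ consists of the marked edges chosen in all cells, together with the weights and colours of the vertices. By \eqref{eq:cell},
\begin{equation}\label{eq:codesize}
e_{\cC(g)}=e_g/m.
\end{equation}
By induction on $v_T$, the vertices of each cell $T$ are connected by code edges inside $T$. They are thus within distance $v$ of each other in $\cC(g)$.

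For an arbitrary marked graph $\cC$, define $\dec(\cC)$ on the same vertices as follows. Join $i$ and $j$ if some edge of $\cC$ has an endpoint within $\cC$-distance $v$ of both $i$ and $j$, and the colours of $i$ and $j$ are adjacent in its mark. By (A3), the vertices within distance $v$ of a given vertex in $\cC(g)$ have distinct colours. It follows that $\dec(\cC(g))=g$. In particular, the encoding is injective.

Put $r=10v^2$. The neighbours of $i$ in $\dec(\cC)$ lie within $\cC$-distance $2v$ of $i$, and they are determined by the $\cC$-ball of radius $2v+1$ around $i$. Therefore
\begin{equation}\label{eq:local}
\text{the $r$-ball of $i$ in $\cC$ determines the $2v$-ball of $i$ in $\dec(\cC)$.}
\end{equation}
Let $\mathcal N$ be the finite set of isomorphism types of rooted $r$-balls that occur in codes of admissible graphs, of any size. For a marked graph $\cC$, let $u(\cC)\in[0,1]^{\mathcal N}$ list the fractions of vertices whose $r$-ball has each of these types.

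\subsection{Proof of Proposition \ref{prop:finite}}

Let $b$ be the number of graphs whose vertex set is a set of colours. Let $\mathbf P_M$ be the law of the Erd\H os--R\'enyi graph $G(M,b/M)$ with independent uniform edge marks from these $b$ graphs, and with weights and colours distributed as in $\cG_M$.

We use the following result of Baldasso, Oliveira, Pereira and Reis \cite[Theorem 1.2]{BOPR}, which builds on \cite{BC,DA}. For $G(M,b/M)$ with i.i.d.\ vertex and edge marks from finite sets, the empirical distribution of the rooted marked components satisfies a large deviation principle in the local weak topology, with speed $M$ and a good rate function. By the contraction principle, $u(\cC)$ satisfies a large deviation principle under $\mathbf P_M$ with a good rate function $I$.

By \eqref{eq:codesize}, $\mathbf P_M(\cC(g))$ equals $M^{-e_g/m}e^{-bM/2+O(1)}$ times the probability of the weights and colours of $g$. By \eqref{eq:local}, both $t(g)$ and $M^{-1}\sum_i\deg_g(i)\log x_i$ are linear functions of $u(\cC(g))$, where $0\log0=0$. Lemma~\ref{lem:void} thus provides a polynomial $\Psi$ such that, uniformly over admissible $g$,
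\begin{equation}\label{eq:transfer}
\PP(\cG_M^\#=g)=\mathbf P_M(\cC(g))\exp\big(M\Psi(u(\cC(g)))+o(M)\big).
\end{equation}
Let $\mathcal S$ be the set of probability vectors on $\mathcal N$. We claim that
\begin{equation}\label{eq:varadhan}
\lim_{M\to\infty}\frac1M\log\PP(\cG_M^\#\text{ is admissible})=\sup_{u\in\mathcal S}\{\Psi(u)-I(u)\}.
\end{equation}
The upper bound follows from \eqref{eq:transfer}, injectivity and Varadhan's lemma.

For the lower bound, fix $u\in\mathcal S$ and $\delta>0$. Let $\cC$ be any marked graph with $\|u(\cC)-u\|_1<\delta$. It need not be a code, so we repair it. Call a vertex \emph{good} if its $r$-ball is in $\mathcal N$, and \emph{bad} otherwise. There are at most $\delta M$ bad vertices. Good vertices and their neighbours have degree at most $D$. Hence only $O(\delta M)$ vertices lie within any fixed distance of a bad vertex. Let $B$ be the set of vertices within distance $v$ of a bad vertex. Erase the bad vertices from $\dec(\cC)$, and let $g'$ be the skeleton of the result.

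Around a good vertex $i$, the graph $\cC$ is isomorphic up to radius $r$ to the code of some admissible graph $g_i$. By \eqref{eq:local}, the same isomorphism identifies $\dec(\cC)$ with $g_i$ up to radius $2v$. This has three consequences.
\begin{itemize}
\item \emph{The graph $g'$ is admissible.} A violation of (A1)--(A4) would be visible in the $2v$-ball of a good vertex $i$, and so would occur in $g_i$. For (A2), note that a graph with negative $\df$ has a component with negative $\df$.
\item \emph{Every marked edge of $\cC(g')$ belongs to $\cC$.} Being a cell, and the marked edges chosen in a cell, depend only on the coloured graph $T$ itself. A cell of $g'$ through $i$ thus corresponds to a cell of $g_i$, whose chosen edges are in $\cC(g_i)$.
\item \emph{Every marked edge of $\cC$ with an endpoint $i\notin B$ belongs to $\cC(g')$.} Such an edge corresponds to an edge chosen in a cell of $g_i$. The corresponding tight subgraph of $\dec(\cC)$ lies within $\cC$-distance $v$ of $i$. All its vertices are therefore good, and it is a cell of $g'$.
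\end{itemize}
So $\cC$ arises from $\cC(g')$ by changing weights in $B$ and adding edges inside $B$. In particular, $\|u(\cC(g'))-u\|_1=O(\delta)$. For given $g'$ and $B$, all such graphs $\cC$ together have probability at most
\[
C^{|B|}(1-b/M)^{-|B|^2}\,\mathbf P_M(\cC(g'))=e^{O(\delta M)}\,\mathbf P_M(\cC(g')).
\]
There are $e^{o_\delta(1)M}$ choices of $B$. Summing \eqref{eq:transfer} over the graphs $g'$ that arise gives
\[
\PP(\cG_M^\#\text{ is admissible})\ge\mathbf P_M\big(\|u(\cC)-u\|_1<\delta\big)\exp\big(M(\Psi(u)-o_\delta(1))\big).
\]
Apply the large deviation lower bound and let $\delta\downarrow0$. This proves \eqref{eq:varadhan}.

By Lemma~\ref{lem:adm} and \eqref{eq:varadhan}, the upper and lower limits in Proposition~\ref{prop:finite} differ by at most $o_\eta(1)$, for every $\eta>0$. They are therefore equal. \qed

\section{Completing the proof of Theorem \ref{thm:free}}\label{sec:complete}

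We first approximate $G_n$ by a graph with finitely many weights. Then we reduce a general $H$ to its tight subgraphs.

\subsection{Tight graphs}

Put $K=w(N/n)$ and $y_i=nU_i/N$, and recall that $K^2/(\mu n)\sim N^{-1/m}$. For small $\varepsilon>0$, choose a non-increasing function $x(\cdot)$ with finitely many values. We require it to be constant on $(0,\varepsilon]$, to vanish on $(1/\varepsilon,\infty)$, and to satisfy
\[
(1-2\varepsilon)y^{-1/\alpha}\le x(y)\le(1-\varepsilon)y^{-1/\alpha}\qquad\text{for }\varepsilon\le y\le1/\varepsilon.
\]
Let $p^\varepsilon_{ij}=N^{-1/m}x(y_i)x(y_j)$. By \eqref{eq:potter}, for large $n$ we have $p_{ij}\ge(1+\varepsilon)p_{ij}^\varepsilon$ for all $i,j$. We may thus write $G_n=G^\varepsilon\cup G'$, where the two graphs are independent given $U$ and have edge probabilities $p^\varepsilon_{ij}$ and $p'_{ij}=(p_{ij}-p^\varepsilon_{ij})/(1-p^\varepsilon_{ij})$. For large $n$,
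\begin{equation}\label{eq:sprinkle}
p'_{ij}\ge\varepsilon p^\varepsilon_{ij}\ \text{ for all }i,j,\qquad p'_{ij}\le6\varepsilon p_{ij}\ \text{ if }y_i,y_j\in[\varepsilon,1/\varepsilon].
\end{equation}

\begin{lemma}\label{lem:approx}
Let $J$ be tight, with at least two vertices. Then the limits
\[
c_J^\varepsilon=-\lim_{n\to\infty}\frac1N\log\PP(G^\varepsilon\text{ is $J$-free}),\qquad c_J=-\lim_{n\to\infty}\frac1N\log\PP(G_n\text{ is $J$-free})
\]
exist and are finite, and $c_J^\varepsilon\to c_J$ as $\varepsilon\downarrow0$.
\end{lemma}

\begin{proof}
\emph{The first limit.} Let $R=2/\varepsilon$, and let $M$ be the number of vertices with $y_i\le R$. It is binomial with mean $RN\ll n$. So for $\lambda\in[0,R]$,
\[
\PP(M\le\lambda N)=e^{-(\beta(\lambda)+o(1))N},\qquad\beta(\lambda)=R\psi(\lambda/R).
\]
Given $M$, these vertices have i.i.d.\ weights $x(y_i)$, each equal to $0$ with probability $1/2$. All other vertices are isolated in $G^\varepsilon$. The conditional probability $f_n(M)$ that $G^\varepsilon$ is $J$-free is non-increasing in $M$.

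For $\lambda>0$, apply Proposition~\ref{prop:finite} with all weights multiplied by $\lambda^{1/(2m)}$, on $\lfloor\lambda N\rfloor$ and on $\lceil\lambda N\rceil$ vertices. The edge probabilities in the first graph are at least those of $G^\varepsilon$, and in the second they are at most those of $G^\varepsilon$. Hence there is $\kappa(\lambda)$ with
\[
f_n(M)\ge e^{-(\kappa(\lambda)+o(1))N}\ \text{ for }M\le\lambda N,\qquad f_n(M)\le e^{-(\kappa(\lambda)+o(1))N}\ \text{ for }M\ge\lambda N.
\]
This also holds for $\lambda=0$, with $\kappa(0)=0$. Split the values of $M/N$ along a fine grid of $[0,R]$, and use the continuity of $\beta$. It follows that $c_J^\varepsilon$ exists and equals $\inf_{\lambda\in[0,R]}\{\beta(\lambda)+\kappa(\lambda)\}\le R$.

\emph{The second limit.} Since $G^\varepsilon\subseteq G_n$, it suffices to prove that, for each fixed $\eta>0$,
\begin{equation}\label{eq:compare}
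\PP(G_n\text{ is $J$-free})\ge\PP(G^\varepsilon\text{ is $J$-free})\,e^{-(\eta+o_\varepsilon(1))N}.
\end{equation}
We may assume $\varepsilon\le\eta$. For $2\le d\le v_J$, let
\[
\Sigma_d=\sum_iW_i^d,\qquad\Sigma_d'=\sum_i\min\{W_i,w(N/(\varepsilon n))\}^d.
\]
The event $\{\min_iy_i\ge\eta\}$ has probability $e^{-(\eta+o(1))N}$. Conditionally on it, \eqref{eq:moment} and \eqref{eq:potter} bound the means of $\Sigma_d$ and $\Sigma_d'$ by $C_\eta NK^d$ and $C\varepsilon^{2/\alpha'-1}NK^d$, respectively. Enlarging the constants and using Markov's inequality, we see that
\[
E=\big\{\min_iy_i\ge\eta,\ \ \Sigma_d\le C_\eta NK^d\text{ and }\Sigma_d'\le C\varepsilon^{2/\alpha'-1}NK^d\text{ for }2\le d\le v_J\big\}
\]
also has probability $e^{-(\eta+o(1))N}$.

Given $U$, let $Y$ be the expected number of copies of $J$ in $G_n$ that have an edge in $G'$. Let $d_a\geq 2$ denote the degrees of $J$. We use \eqref{eq:sprinkle} for copies whose vertices all have $y_i\le1/\varepsilon$, and the sums $\Sigma'_d$ for the other copies. On $E$, this gives
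\[
Y\le\frac{C}{(\mu n)^{e_J}}\Big(\varepsilon\prod_a\Sigma_{d_a}+\sum_a\Sigma'_{d_a}\prod_{b\ne a}\Sigma_{d_b}\Big)\le o_\varepsilon(1)N^{v_J}\Big(\frac{K^2}{\mu n}\Big)^{e_J}=o_\varepsilon(1)N.
\]
On $E$, all edge probabilities tend to $0$. Harris' inequality for the edges of $G^\varepsilon$ and $G'$, together with Lemma~\ref{lem:janson}(b), yields
\[
\PP(G_n\text{ is $J$-free}\mid U)\ge\mathbf 1_E\,\PP(G^\varepsilon\text{ is $J$-free}\mid U)\,e^{-o_\varepsilon(1)N}.
\]
Both $\mathbf 1_E$ and the conditional probability on the right are non-decreasing in each $U_i$. A second application of Harris' inequality gives \eqref{eq:compare}. Finally, let $\varepsilon\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

\subsection{General graphs}

We expose the edges in two rounds and contract the densest pieces of $H$. A similar contraction is used for graph factors in \cite{GM}.

\begin{proof}[Proof of Theorem \ref{thm:free}]
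By \eqref{eq:tight}, the vertex sets of the maximal tight subgraphs $J_1,\dots,J_k$ of $H$ partition $V(H)$. Let $J_1,\dots,J_l$ be those with at least two vertices. They have the same fractional arboricity as $H$, and hence the same speed. Clearly $\PP(X_H=0)\ge\PP(G_n\text{ is $J_i$-free})$ for $i\le l$. We prove a matching upper bound. Fix $\varepsilon$, and then a small $\eta>0$.

Suppose that, for some $i\le l$, the graph $G^\varepsilon$ has fewer than $\eta N$ vertex-disjoint copies of $J_i$. Then erasing at most $v\eta N$ vertices makes it $J_i$-free. Let $M$ and $R$ be as in the previous proof. The argument for \eqref{eq:erase} applies conditionally on $M$, and $\PP(M>8RN)\le e^{-8RN}$ by Chernoff's bound. Since $c^\varepsilon_{J_i}\le R$, this case has probability at most
\[
\exp\Big(-\big(\min_{i\le l}c_{J_i}^\varepsilon-o_\eta(1)\big)N\Big).
\]

Otherwise, we can greedily choose $n'=\lfloor\eta N/(2v)\rfloor$ copies in $G^\varepsilon$ of each of $J_1,\dots,J_k$, all vertex-disjoint and all on vertices with $x(y_i)>0$. By \eqref{eq:sprinkle}, $G'$ contains a random graph on these vertices with edge probability $p'=cN^{-1/m}$. Each selection of one copy of every $J_i$ becomes a copy of $H$ if a specified set of edges between the selected copies is present. If $H$ has no edges between different $J_i$, we already have a copy of $H$.

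For $A\subseteq\{1,\dots,k\}$ with $|A|\ge2$, let $e(A)$ count the edges of $H$ between different $J_i$ with $i\in A$. By maximality, these $J_i$ together induce a graph that is not tight. Its value of $\df$ is $|A|-1-e(A)/m$, which is therefore positive. For the number of completed selections, we get
\[
\frac{\nu+\Delta}{\nu^2}\le\sum_{A:\ e(A)\ge1}(n')^{-|A|}(p')^{-e(A)}=o(1/N).
\]
By Lemma~\ref{lem:janson}(a), the probability that no selection is completed is smaller than $e^{-CN}$ for every fixed $C$ and large $n$. Let $\eta\downarrow0$ and then $\varepsilon\downarrow0$. Lemma~\ref{lem:approx} shows that $c_H$ exists and equals $\min_{i\le l}c_{J_i}<\infty$.

It remains to show that $c_H>0$. With probability at least $1-e^{-N/8}$, at least $N/2$ vertices have $y_i\le1$. Their mutual edge probabilities are at least $N^{-1/m}/2$. In an Erd\H os--R\'enyi graph with these parameters, the copies of $H$ satisfy $\nu^2/(\nu+\Delta)\ge c\min_{J\subseteq H,\,e_J\geq 1}N^{1+\df(J)}=cN$. Lemma~\ref{lem:janson}(a) completes the proof.
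\end{proof}

\begin{thebibliography}{99}
\bibitem{BOPR} R.~Baldasso, R.~I. Oliveira, A.~Pereira, and G.~Reis. Large deviations for marked sparse random graphs with applications to interacting diffusions. arXiv:2204.08789.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields}, 163:149--222, 2015.
\bibitem{CL} F.~Chung and L.~Lu. The average distances in random graphs with given expected degrees. \emph{Proc. Natl. Acad. Sci. USA}, 99:15879--15882, 2002.
\bibitem{DA} P.~Delgosha and V.~Anantharam. A notion of entropy for stochastic processes on marked rooted graphs. Preprint, 2019.
\bibitem{GM} S.~Gerke and A.~McDowell. Nonvertex-balanced factors in random graphs. \emph{J. Graph Theory}, 78:269--286, 2015.
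\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.
\bibitem{Janson} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms}, 1:221--229, 1990.
\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. An exponential bound for the probability of nonexistence of a specified subgraph in a random graph. In \emph{Random Graphs '87}, pages 73--87. Wiley, 1990.
\bibitem{JW} S.~Janson and L.~Warnke. The lower tail: Poisson approximation revisited. \emph{Random Structures Algorithms}, 48:219--246, 2016.
\bibitem{JvLS} A.~J.~E.~M. Janssen, J.~S.~H. van Leeuwaarden, and S.~Shneer. Counting cliques and cycles in scale-free inhomogeneous random graphs. \emph{J. Stat. Phys.}, 175:161--184, 2019.
\bibitem{JPPS} M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin. Non-existence probabilities and lower tails in the critical regime via belief propagation. arXiv:2604.04652.
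\bibitem{JP} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Ann. Statist.}, 11:286--295, 1983.
\bibitem{KS} G.~Kozma and W.~Samotij. Lower tails via relative entropy. \emph{Ann. Probab.}, 51:665--698, 2023.
\bibitem{KP} M.~Kwan and H.~T. Pham. Nonlinear lower-tail large deviations at criticality. arXiv:2610.10233.
\bibitem{MSZ} R.~Michielan, C.~Stegehuis, and B.~Zwart. Large deviations for subgraphs in inhomogeneous random graphs. arXiv:2603.06261.
\bibitem{Ruc} A.~Ruci\'nski. Matching and covering the vertices of a random graph by copies of a given graph. \emph{Discrete Math.}, 105:185--197, 1992.
\bibitem{SvdHvL} C.~Stegehuis, R.~van der Hofstad, and J.~S.~H. van Leeuwaarden. Variational principle for scale-free network motifs. \emph{Scientific Reports}, 9:6762, 2019.
\bibitem{SZedges} C.~Stegehuis and B.~Zwart. Scale-free graphs with many edges. arXiv:2212.05907.
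\bibitem{SZ} C.~Stegehuis and B.~Zwart. Large deviations for triangles in scale-free random graphs. arXiv:2303.09198.
\bibitem{Wellner} J.~A. Wellner. Limit theorems for the ratio of the empirical distribution function to the true distribution function. \emph{Z. Wahrsch. Verw. Gebiete}, 45:73--88, 1978.
\end{thebibliography}

\appendix
\section{Additional proofs for Section 1}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Let $f(u)=u\,w(u)^{2m}$. This function is regularly varying at $0$ with index $1-2m/\alpha<0$, and
\[
s\,z_n(s)^m=\frac{f(s/n)}{\mu^mn^{m-1}}.
\]
Let $m>1$. By asymptotic inversion \cite[Theorem 1.5.12]{BGT}, the relation $f(u_n)\sim\mu^mn^{m-1}$ has an asymptotically unique solution $u_n\to0$. It is regularly varying in $n$ with index $-\alpha(m-1)/(2m-\alpha)$. Take $N_n=nu_n$. The explicit formula follows from $w(u)\sim(C_0/u)^{1/\alpha}$. If $s_n\ll N_n$, then $f(s_n/n)/f(u_n)\to\infty$ by Potter's bounds. For $m=1$, use that $f(u)\to\infty$ as $u\downarrow0$.
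\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:T}]
Write $s=s_n$ and $z_n=z_n(s)$, and substitute $h(u)=g(nu/s)$. Then $\Lambda_n(h)=s^vz_n^{e_H}\Phi^{(n)}(g)$, where $\Phi^{(n)}$ is defined like $\Phi_z$ but with edge factors $\varphi_{z_n}(r_n(y_a)r_n(y_b))$. Since $g$ may be set to $1$ beyond $n/s$,
\[
T_n(\sigma s)=s^vz_n^{e_H}\inf\Big\{\Phi^{(n)}(g):\int_0^\infty\psi(g)\le\sigma\Big\}.
\]
By \eqref{eq:potter}, the edge factors converge locally uniformly to those of $\Phi_z$.

\emph{Lower bound.} Any sequence $g_n$ with values in $[0,1]$ has a subsequence converging weak-$*$ in $L^\infty$ to some $g$. Along it, $\int\psi(g)\le\liminf\int\psi(g_n)$ by convexity. The products $\prod_ag_n(y_a)$ also converge weak-$*$. Restricting the integral to $[\delta,1/\delta]^v$ and letting $\delta\downarrow0$ gives $\Phi_z(g)\le\liminf\Phi^{(n)}(g_n)$. This proves the lower bound on $T_n(\sigma s)$. The same argument with $\Phi_z$ in place of $\Phi^{(n)}$ shows that the infimum $R_z(\sigma)$ is attained, and that $R_z(\sigma)\to\Phi_z(1)$ as $\sigma\downarrow0$.

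\emph{Upper bound.} For $\lambda>1$, a change of variables gives
\begin{equation}\label{eq:scale}
\int\psi(g(\lambda y))\,dy=\frac1\lambda\int\psi(g(y))\,dy,\qquad\Phi_z(g(\lambda\,\cdot))\le\lambda^\gamma\Phi_z(g),
\end{equation}
with equality in the second relation when $z=0$. If $g$ is feasible for $R_z(\sigma)$, then so is
\[
g_\lambda(y)=g(\lambda y)\mathbf 1\{y>\sigma(1-1/\lambda)\}.
\]
On the support of $\prod_ag_\lambda(y_a)$, the integrand of $\Phi^{(n)}$ is at most $C\prod_ay_a^{-d_a/\alpha'}$ by \eqref{eq:potter}. Here the $d_a$ are the degrees of $H$. This bound is integrable there, because $d_a\ge2>\alpha'$. By dominated convergence, $\Phi^{(n)}(g_\lambda)\to\Phi_z(g_\lambda)$, and this limit is finite and at most $\lambda^\gamma\Phi_z(g)$. Let $\lambda\downarrow1$.

\emph{Properties of $R_z$.} By \eqref{eq:scale}, $R_z(\sigma)\le R_z(\sigma/\lambda)\le\lambda^\gamma R_z(\sigma)$, so $R_z$ is continuous. The case of equality gives $R_0(\sigma)=a_H\sigma^{-\gamma}$. Since $e_H\ge v$, we have $\gamma>0$, and so $R_z(\sigma)\le R_0(\sigma)\to0$ as $\sigma\to\infty$. A minimizer is positive on a set of positive measure, so $R_z>0$. Setting it to zero on a small part of that set strictly lowers $\Phi_z$, at an arbitrarily small extra cost. Thus $R_z$ is strictly decreasing.

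\emph{Regular graphs.} If $H$ is $d$-regular, then $\Phi_0(g)=(\int y^{-d/\alpha}g(y)\,dy)^v/\aut(H)$. For $\theta>0$, the function $g(y)=\exp(-\theta y^{-d/\alpha})$ minimizes $\psi(g)+\theta y^{-d/\alpha}g$ pointwise. It is therefore optimal when its cost equals $1$. Substituting $t=\theta y^{-d/\alpha}$ gives
\[
\int_0^\infty\psi(g)\,dy=\theta^{\alpha/d}\,\Gamma(2-\alpha/d),\qquad\int_0^\infty y^{-d/\alpha}g\,dy=\frac\alpha d\,\theta^{\alpha/d-1}\,\Gamma(1-\alpha/d).
\]
Taking $\theta=\Gamma(2-\alpha/d)^{-d/\alpha}$ yields \eqref{eq:aH}.
\end{proof}

\end{document}
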